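\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\True}{\mathbf{T}}
\newcommand{\False}{\mathbf{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Margin}{\mathrm{Margin}}
\newcommand{\Mesh}{\mathrm{Mesh}}
\newcommand{\dist}{\mathrm{dist}}

\title{Quasi-decidability over the Real Numbers\\ with Arbitrary Quantifier Alternation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A class of sentences over the reals is quasi-decidable if some algorithm never gives a wrong truth value and terminates on every sentence whose truth value is stable under small perturbations. Franek, Ratschan and Zgliczynski proved this for bounded $\forall^*\exists^*$ sentences over computable functions with at least as many equations as existential variables. We determine exactly how far their theorem extends for systems of $n$ equations and $k$ inequalities under an arbitrary quantifier prefix. If the prefix ends with exactly $m$ existential quantifiers, the class is quasi-decidable if and only if $k=0$, or $n$ is even, or $n=1$, or $m\leq 2n-2$. The rest of the prefix plays no role. The positive result holds for a larger class that is closed under negation, and the algorithm also computes how robust its input is. The negative result needs no restriction on how algorithms access their input.
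\end{abstract}

\section{Introduction}

The first-order theory of the real field is decidable~\cite{Tarski}, but decidability is lost once functions such as the sine are admitted~\cite{Wang}. One response is to ask for termination only on \emph{robust} sentences, whose truth value survives small perturbations of the functions involved, while still forbidding wrong answers. Franek, Ratschan and Zgliczynski~\cite[Theorem~1]{FRZ} gave such a \emph{quasi-decision procedure} for bounded sentences built by $\forall$, $\wedge$ and $\vee$ from existentially quantified systems of inequalities and $n$ equations in $m$ variables, where $m\leq n$ or $n=0$. They asked about other values of $m$ and $n$, and about further existential quantifiers.

The strongest subsequent result that we know of is due to Franek and Kr\v{c}\'al~\cite{FK}. For a single existentially quantified system, they compute the robustness of solutions if $m\leq 2n-3$, or $n\leq 2$, or $n$ is even. For odd $n\geq 3$ they prove undecidability on general $(2n-2)$-dimensional complexes, and on boxes of unbounded dimension when inequalities are present. They list as open the case of equations on a box and the extension to first-order formulas.

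This paper makes three contributions:
\begin{itemize}
\item We prove quasi-decidability for a class that allows any alternation of quantifiers and is closed under negation (Theorem~\ref{thm:main}). Its building blocks include all the systems above, all systems with $m=2n-2$, and all systems without inequalities.
\item We prove that every remaining type of system fails to be quasi-decidable (Theorem~\ref{thm:wild}). This yields a complete classification (Corollary~\ref{cor:dichotomy}). The smallest bad case has five variables, three equations and one inequality.
\item We show that the restriction that our class puts on the Boolean structure cannot be dropped either, even for three variables (Theorem~\ref{thm:boolean}).
\end{itemize}

Following~\cite{FK}, we replace the topological degree by the extension problem for maps to spheres. Two further ideas carry the positive result. The first is that, as far as robustness is concerned, a universally quantified formula behaves like a single inequality, whatever it contains. The second is that the extension problem for maps to $S^d$, which is undecidable for $2d$-dimensional complexes when $d$ is even~\cite{Hard}, becomes decidable for subsets of $\R^{2d}$.

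Section~\ref{sec:results} states the results and Section~\ref{sec:procedure} gives the algorithm. Section~\ref{sec:extension} collects the topology that we use. Section~\ref{sec:correctness} proves correctness, Section~\ref{sec:unstable} solves the extension problem in $\R^{2d}$, and Section~\ref{sec:definiteness} proves termination. The negative results are proved in Section~\ref{sec:limits}. Sections~\ref{sec:related} and~\ref{sec:conclusion} contain related work and a conclusion.

\section{Statement of the Results}
\label{sec:results}

Let us first see why alternation is less of an obstacle than it seems. The sentence $\exists x\in[-1,1]\;.\;x=0$ is robustly true, but its witness has to move with the perturbation. This is the difficulty with existential quantifiers that is pointed out in~\cite{FRZ}. Now consider
\[ \exists x\in[-1,1]\;\forall y\in[0,1]\;.\;x=0. \]
This is still true, but it becomes false if the term $x$ is replaced by $x+\eps y$. A witness that has to move does not survive a universal quantifier. We will see that this is a general phenomenon.

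We write $|\cdot|$ for the maximum norm on $\R^n$ and $\|\cdot\|$ for the supremum norm. A \emph{box} is a product of compact intervals with rational endpoints. A function $f$ on a box is \emph{interval computable} if there is an algorithm $\I(f)$ that returns, for each sub-box $B$, a box containing $f(B)$ whose width tends to zero uniformly with that of $B$. This is the same as computability in the sense of computable analysis~\cite[Section~2]{FRZ}. As in~\cite{FRZ}, a \emph{symbol set} contains the rational constants, addition, multiplication and possibly other symbols for interval computable functions. The map $\I$ is algorithmic and extends to terms, and functions are applied only inside their domains.

Formulas are built from atoms $t=0$ and $t\geq 0$ by $\neg,\wedge,\vee$ and bounded quantifiers $\exists x\in I$, $\forall x\in I$. We assume that each $I$ has positive length, since a variable ranging over one point can be substituted away. A formula is in \emph{normal form} if it is built without negation from \emph{equations} $t=0$ and \emph{inequalities} $t\geq 0$, $t>0$, $t\neq 0$. By $S^+$ and $S^-$ we denote the normal forms of $S$ and $\neg S$ obtained by pushing negations inward.

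Let the free variables of a formula $\varphi$ range over a box $P$. Each occurrence of a term then denotes a function on the product of $P$ with the intervals of the quantifiers in whose scope it stands. For $p\in P$, we write $\varphi(p)$ for the sentence obtained by fixing the free variables.

\begin{definition}
An \emph{increment} $h$ for $\varphi$ assigns to each occurrence of a term in an atom a continuous function on the same domain. Adding these functions to the terms gives the \emph{perturbation} $\varphi+h$. Its \emph{size} $\|h\|$ is the largest of their norms. A sentence is \emph{robust} if all its sufficiently small perturbations have the same truth value as the sentence itself.

The \emph{margin} $\rho(S)$ of a sentence $S$ in normal form is the infimum of the sizes of its false perturbations. For a formula in normal form, we put $\rho_\varphi(p):=\rho(\varphi(p))$.
\end{definition}

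The margin is finite, because every equation and inequality can be made false everywhere. A sentence $S$ is robustly true iff $\rho(S^+)>0$, and robustly false iff $\rho(S^-)>0$. In~\cite{FRZ}, perturbed functions must again be terms of the language. Lemma~\ref{lem:terms} shows that this gives the same robust sentences if equality occurs with one polarity only, as it does in~\cite{FRZ}, or if the absolute value is among the symbols.

\begin{definition}
A class of sentences is \emph{quasi-decidable} if there is an algorithm that, given $\I$ and a sentence of the class, never returns a wrong truth value and terminates whenever the sentence is robust.
\end{definition}

We now describe our class. Call a triple $(m,n,k)$ of non-negative integers \emph{tame} if
\[ k=0,\quad\text{or } n \text{ is even},\quad\text{or } n=1,\quad\text{or } m\leq 2n-2, \]
and \emph{wild} otherwise. A \emph{guard} is a formula in normal form in which every equation lies in the scope of some universal quantifier. So guards are generated by $\wedge$, $\vee$ and $\exists$ from inequalities and formulas $\forall y\in I\;.\;\psi$ with arbitrary $\psi$.

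\begin{definition}
The \emph{admissible} formulas are defined recursively:
\begin{enumerate}[(a)]
\item Every inequality is admissible.
\item Let $B$ be an $m$-dimensional box, let $G_1,\dots,G_k$ be admissible guards, and let $(m,n,k)$ be tame, with $m+n\geq 1$ and $n+k\geq 1$. Then the following \emph{system of type $(m,n,k)$} is admissible:
\begin{equation}\label{eq:system}
\exists x\in B\;.\;[f_1=0\wedge\dots\wedge f_n=0\wedge G_1\wedge\dots\wedge G_k].
\end{equation}
\item If $\varphi$ and $\psi$ are admissible, so are $\varphi\wedge\psi$, $\varphi\vee\psi$ and $\forall y\in I\;.\;\varphi$.
\end{enumerate}
The class $\mathcal C$ consists of the sentences $S$ for which $S^+$ and $S^-$ are admissible.
\end{definition}

\begin{theorem}
\label{thm:main}
For every symbol set, the margin of an admissible sentence can be computed to any given precision. The class $\mathcal C$ is quasi-decidable, by an algorithm that terminates exactly on the robust sentences.
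\end{theorem}

Since $n=0$ is tame, any quantifier may be put in front of an admissible guard, and every formula in normal form without equations is admissible. Hence every admissible sentence without $\neq$ lies in $\mathcal C$. Types with $m\leq n$ are tame, so $\mathcal C$ contains the class of~\cite[Theorem~1]{FRZ}. It also contains, for arbitrary terms $f_i$, the sentence
\[ \exists x\in[0,1]^4\;.\;\Bigl[\,\textstyle\bigwedge_{i=1}^3 f_i=0\;\wedge\;\forall y\in[0,1]\;\exists z\in[0,1]^9\;.\;\bigwedge_{i=4}^6 f_i=0\Bigr], \]
whose two systems have the types $(4,3,1)$ and $(9,3,0)$. A disjunction of conjunctions under a block of existential quantifiers can be handled as well, because distributing $\exists$ over $\vee$ changes neither the increments nor the truth values.

No other type can be added:

\begin{theorem}
\label{thm:wild}
Let $(m,n,k)$ be wild. There are a symbol set, finite apart from the rational constants, and a computable sequence of sentences
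\[ S_e\;\equiv\;\exists x\in[0,1]^m\;.\;[f_1=0\wedge\dots\wedge f_n=0\wedge g_1\geq 0\wedge\dots\wedge g_k\geq 0] \]
such that every $S_e$ is robust and $\{e\mid S_e\text{ is true}\}$ is undecidable.
\end{theorem}

In contrast to~\cite[Theorem~2]{FRZ}, the dimension is fixed here, and algorithms may inspect the terms and the code of $\I$. The symbol set has to be chosen suitably for this, since polynomials alone give a decidable theory.

\begin{corollary}
\label{cor:dichotomy}
Fix $n,k$ with $n+k\geq1$, and a quantifier prefix $Q_1\dots Q_l$ that ends with exactly $m\geq 0$ existential quantifiers. The class of sentences
\[ Q_1x_1\in I_1\dots Q_lx_l\in I_l\;.\;[f_1=0\wedge\dots\wedge f_n=0\wedge g_1\geq 0\wedge\dots\wedge g_k\geq 0] \]
is quasi-decidable for every symbol set if and only if $(m,n,k)$ is tame.
\end{corollary}

Finally, the Boolean structure under an existential quantifier cannot be arbitrary.

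\begin{theorem}
\label{thm:boolean}
The conclusion of Theorem~\ref{thm:wild} also holds with sentences of the form
\[ \exists x\in[0,1]^3\;.\;f_3=0\wedge\bigl[[f_1=0\wedge g_1\geq 0]\vee[f_2=0\wedge g_2\geq 0]\bigr]. \]
\end{theorem}

The disjunctive normal form of this sentence consists of two tame systems. There is no contradiction: that form contains $f_3$ twice, so it has more perturbations and need not be robust.

\section{The Quasi-decision Procedure}
\label{sec:procedure}

We construct a recursive algorithm $\Margin(\varphi,p,r)$ with the following specification:
\begin{description}
\item[Input:] an admissible formula $\varphi$ with free variables in a box $P$, a rational point $p\in P$, and a rational $r>0$.
\item[Output:] a rational number $q$ with $|q-\rho_\varphi(p)|\leq r$.
\end{description}
We omit $p$ for sentences. The quasi-decision procedure for $S\in\mathcal C$ is then:
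\begin{tabbing}
\hspace*{0.8cm}\=\hspace*{0.8cm}\=\kill
\>\textbf{for} $r=1,\frac12,\frac14,\dots$ \textbf{do}\\
\>\>\textbf{if} $\Margin(S^+,r)>r$ \textbf{then return} $\True$\\
\>\>\textbf{if} $\Margin(S^-,r)>r$ \textbf{then return} $\False$
\end{tabbing}

Let $\Mesh(\varphi,r)$ be a rational $\delta>0$ such that the term of each atom of $\varphi$ changes by at most $r$ when its arguments change by at most $\delta$. To compute it, refine a uniform grid on the domain of each term until $\I$ returns width at most $r/2$ on all cells, and take the smallest side length.

\subsection{Inequalities, Conjunctions and Disjunctions}

For $t\geq 0$ and $t>0$, return $\max\{t(p),0\}$, and for $t\neq 0$, return $|t(p)|$, in each case computed with error at most $r$. For a conjunction, return the minimum of the results for its two parts, and for a disjunction their maximum.

\subsection{Quantifiers}

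For $\forall y\in I\;.\;\psi$, choose finitely many rational points of $I$ such that every point of $I$ is within $\Mesh(\psi,r/2)$ of one of them. Return the minimum of $\Margin(\psi,(p,y),r/2)$ over these points $y$.

For a system~\eqref{eq:system}, put $G:=G_1\wedge\dots\wedge G_k$. If $n=0$, proceed in the same way with $B$ and $G$ in place of $I$ and $\psi$, and return the maximum.

\subsection{Systems with Equations}

Let $\varphi$ be a system~\eqref{eq:system} with $n\geq 1$, and write $f=(f_1,\dots,f_n)$. If $k=0$, omit $\gamma$ below and take $X=B$.

\begin{enumerate}
\item Put $s:=r/3$. Choose a rational triangulation of $B$ whose simplices have diameter at most $\Mesh(\varphi,s)$.
\item At each vertex $v$, compute a rational vector $f'(v)$ within $s$ of $f(p,v)$, and put $\gamma(v):=\Margin(G,(p,v),s)$. Extend $f'$ and $\gamma$ affinely over the simplices.
\item For $\eps=s,2s,3s,\dots$, form the polyhedra
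\begin{equation}\label{eq:pair}
X:=\{x\in B\mid \gamma(x)\geq\eps\},\qquad A:=\{x\in X\mid |f'(x)|\geq\eps\}.
\end{equation}
Return the first $\eps$ for which $f'|_A$ extends to a continuous map $X\to\R^n\setminus\{0\}$.
\end{enumerate}

The test in Step~3 is the only place where tameness is used. It is the subject of the next section.

\section{Extending Maps to Spheres}
\label{sec:extension}

All maps are continuous, PL means piecewise linear, and $X^{(j)}$ is the $j$-skeleton of a finite simplicial complex $X$. We use the following standard facts~\cite{Hatcher,Spanier}.

\begin{description}
\item[(HE)] Let $A$ be closed in a metric space $X$, and let $Y$ be a compact polyhedron or an open subset of a Euclidean space. Every homotopy of the restriction to $A$ of a map $X\to Y$ extends to a homotopy of that map. In particular, extendability of a map $A\to Y$ depends only on its homotopy class.
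\item[(O1)] Let $Y$ be simply connected and $H^j(X,A;\pi_{j-1}Y)=0$. For every map $A\cup X^{(j-1)}\to Y$, its restriction to $A\cup X^{(j-2)}$ extends to $A\cup X^{(j)}$.
\item[(O2)] Let $Y$ be simply connected and $H^i(X;\pi_iY)=0$ for all $i\geq j$. Two maps $X\to Y$ that are homotopic on $X^{(j-1)}$ are homotopic.
\end{description}

We triangulate $S^d$ as the boundary of the cross-polytope in $\R^{d+1}$. A nowhere zero rational PL map to $\R^{d+1}$ can be replaced effectively by a homotopic simplicial map to $S^d$. To do so, subdivide until no component changes sign on a simplex, and send each vertex to $\pm e_i$, where $i$ is a component that is nonzero at the vertex and $\pm$ is its sign. So the following published algorithms apply to PL maps.

\begin{theorem}
\label{thm:known}
There are algorithms for the following problems on finite simplicial complexes $A\subseteq X$ and simplicial maps.
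\begin{enumerate}[(i)]
\item Decide whether a map $A\to S^d$ extends to $X$, if $d\leq 1$~\cite[Section~2]{FK}.
\item Decide the same for $d\geq 2$, if $\dim X\leq 2d-1$~\cite[Theorem~1.4]{Poly} or if $d$ is odd~\cite[Theorem~1]{Vokrinek}. (The algorithm of~\cite{Vokrinek} covers both cases, with $d$ as part of the input.)
\item Decide whether two maps $X\to S^d$ are homotopic, if $d\geq 2$~\cite[Theorem~A]{FV}.
\end{enumerate}
\end{theorem}

Part~(iii) is stated in~\cite{FV} for pointed maps; the free case follows by adding an isolated base point to $X$. In Section~\ref{sec:unstable} we add one more case.

\begin{theorem}
\label{thm:unstable}
There is an algorithm that, given $d\geq 2$, compact rational polyhedra $A\subseteq X\subseteq\R^{2d}$ and a rational PL map $f:A\to S^d$, decides whether $f$ extends to $X$.
\end{theorem}

\begin{lemma}
\label{lem:test}
For systems of tame type, the test in Step~3 is decidable.
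\end{lemma}

\begin{proof}
Put $d=n-1$. Theorem~\ref{thm:known} covers $n\leq 2$, even $n$, and $m\leq 2n-3$. Theorem~\ref{thm:unstable} covers $m=2n-2$ for $n\geq3$. There remains $k=0$ with $n\geq 3$. Here $X=B$ is contractible, so by (HE) a map on $A$ extends iff it is homotopic to a constant map. Theorem~\ref{thm:known}(iii) decides this.
\end{proof}

\section{Proof of Correctness}
\label{sec:correctness}

In this section we show that any result returned by $\Margin$ meets the specification. Formulas are in normal form, but the lemmas do not require them to be admissible.

\subsection{Margins and Logical Operations}

\begin{lemma}
\label{lem:rules}
\begin{enumerate}[(i)]
\item $|\rho(S+h)-\rho(S)|\leq\|h\|$. Hence $\rho_\varphi$ is continuous, and it changes by at most $r$ when its argument changes by at most $\Mesh(\varphi,r)$.
\item $\rho_{t\geq 0}=\rho_{t>0}=\max\{t,0\}$ and $\rho_{t\neq 0}=|t|$.
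\item $\rho_{\varphi\wedge\psi}=\min\{\rho_\varphi,\rho_\psi\}$ and $\rho_{\varphi\vee\psi}=\max\{\rho_\varphi,\rho_\psi\}$.
\item $\rho_{\forall y\in I.\psi}(p)=\min_{y\in I}\rho_\psi(p,y)$ and $\rho_{\exists y\in I.\psi}(p)\geq\max_{y\in I}\rho_\psi(p,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $\rho(S+h)$ is the distance from $h$ to the set of increments that make $S$ false. This gives the inequality in~(i), and the rest of~(i) follows because $\varphi(p')$ is a perturbation of $\varphi(p)$. Part~(ii) is immediate, and~(iii) holds because the two parts are perturbed independently.

A false perturbation of a universal sentence restricts to a false perturbation of some instance, and one of an existential sentence restricts to false perturbations of all instances. Conversely, an increment that falsifies $\psi(p,y_0)$ falsifies the universal sentence when it is used for every $y$. This proves~(iv).
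\end{proof}

\subsection{Guards}

The inequality in (iv) can be strict, as $\exists y\in[-1,1]\;.\;y=0$ shows: each instance has a small false perturbation, but these cannot be chosen continuously in $y$. The next lemma says that this never happens for guards.

\begin{lemma}
\label{lem:guard}
Let $G$ be a guard with free variables in $P$, and let $0\leq\delta<\eps$. There is one increment $h$ for $G$, with $\|h\|<\eps$, such that $G+h$ is false at every point of
\[ K:=\{p\in P\mid\rho_G(p)\leq\delta\}. \]
Consequently, $\rho_{\exists y\in I.G}(p)=\max_{y\in I}\rho_G(p,y)$ for every guard $G$.
\end{lemma}

\begin{proof}
We use induction over the construction of guards. For $t\geq 0$ and $t>0$ take the constant $h=-(\delta+\eps)/2$. For $t\neq 0$ take $h=-\max\{-\delta,\min\{t,\delta\}\}$. For a conjunction or disjunction, use the increments of both parts; by Lemma~\ref{lem:rules}(iii), $K$ is the union, respectively the intersection, of the sets belonging to the parts. For $\exists y\in I\;.\;G'$, Lemma~\ref{lem:rules}(iv) gives $\rho_{G'}\leq\delta$ on $K\times I$, so the increment for $G'$ works.

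Now let $G\equiv\forall y\in I\;.\;\psi$, with $\psi$ arbitrary. For $p_0\in K$ there are a point $y_0\in I$ and a false perturbation $\psi_0$ of $\psi(p_0,y_0)$ of size less than $\eps$. For each occurrence of a term $t(p,y,z)$ in $\psi$, where $z$ stands for the variables bound inside $\psi$, let $t_0(z)$ be the corresponding function of $\psi_0$. The functions
\[ t_0(z)-t(p,y,z) \]
form an increment that turns $\psi(p,y)$ into the false sentence $\psi_0$ for all $(p,y)$. By uniform continuity, there are a compact neighborhood $V$ of $p_0$ in $P$ and a compact interval $J\subseteq I$ of positive length such that this increment has size less than $\eps$ over $V\times J$.

The set $K$ is compact, so finitely many such neighborhoods $V_1,\dots,V_l$ cover it. Choose \emph{pairwise different} points $y_i$ in the corresponding intervals $J_i$. Then the compact sets $V_i\times\{y_i\}$ are pairwise disjoint. Over the $i$-th of them prescribe the $i$-th increment, and extend by Tietze's theorem to an increment $h$ with $\|h\|<\eps$. For $p\in V_i$ the sentence $(\psi+h)(p,y_i)$ is false, and hence so is $(G+h)(p)$.

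For the last claim, apply the first with $\delta=\max_{y}\rho_G(p,y)$ and any $\eps>\delta$, and restrict the increment to $\{p\}\times I$. This gives the inequality opposite to Lemma~\ref{lem:rules}(iv).
\end{proof}

\subsection{Systems with Equations}

When the guards are plain inequalities, the following is essentially the extendability criterion of Franek and Kr\v{c}\'al~\cite{FK}. Lemma~\ref{lem:guard} lets it go through for all guards.

\begin{lemma}
\label{lem:system}
Let $\varphi$ be a system~\eqref{eq:system} with $n\geq 1$, and fix $p$. Let $f'$ and $\gamma$ be continuous on $B$ and within $\eta$ of $f(p,\cdot)$ and $\rho_G(p,\cdot)$, respectively. For $\eps>0$ define $X$ and $A$ by~\eqref{eq:pair}, with $X=B$ if $k=0$.
\begin{enumerate}[(i)]
\item If $\rho_\varphi(p)<\eps-\eta$, then $f'|_A$ extends to a map $X\to\R^n\setminus\{0\}$.
\item If $f'|_A$ extends to such a map, then $\rho_\varphi(p)\leq\eps+\eta$.
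\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a false perturbation of $\varphi(p)$ of size less than $\eps-\eta$, with equations $\tilde f=0$. For $x\in X$ we have $\rho_G(p,x)\geq\eps-\eta$, so the perturbed guards are true at $x$. Thus $\tilde f$ has no zero on $X$. On $A$ we have $|\tilde f-f'|<\eps\leq|f'|$, so the linear homotopy from $\tilde f$ to $f'$ avoids zero. Now apply (HE).

(ii) Let $F$ be an extension and $\tau>0$. Extend $F/|F|$ to a map $u:B\to\R^n$ with $\|u\|\leq 1$, and put
\[ \tilde f:=\max\{0,\,1-\eps/|f'|\}\,f'+\tau u, \]
where the first summand is $0$ at the zeros of $f'$. On $A$ this is a positive multiple of $f'$, and on $X\setminus A$ it equals $\tau u$. So $\tilde f$ has no zero on $X$, and $\|\tilde f-f(p,\cdot)\|\leq\eps+\eta+\tau$. Outside $X$ we have $\rho_G(p,x)\leq\eps+\eta$. By Lemma~\ref{lem:guard}, an increment of size less than $\eps+\eta+\tau$ makes $G$ false at all these points. Together we get a false perturbation of $\varphi(p)$ of size at most $\eps+\eta+\tau$, and $\tau$ was arbitrary.
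\end{proof}

Correctness of $\Margin$ now follows by induction. For inequalities, connectives, universal quantifiers and systems with $n=0$, use Lemmas~\ref{lem:rules} and~\ref{lem:guard}. For systems with $n\geq 1$, Lemma~\ref{lem:rules}(i) shows that the functions from Step~2 satisfy the hypothesis of Lemma~\ref{lem:system} with $\eta=2s$. If Step~3 returns $\eps$, then $\rho_\varphi(p)\leq\eps+2s$. Moreover, either $\eps=s$, or the test failed for $\eps-s$. In both cases $\rho_\varphi(p)\geq\eps-3s$. So the error is at most $3s=r$.

\section{The First Unstable Dimension}
\label{sec:unstable}

Here we prove Theorem~\ref{thm:unstable}; the later sections use only its statement. Put $m=2d$. The plan is to cut $X$ into pieces on which an extension, if there is one, is unique up to homotopy. We can then search for the only candidate and check it with a homotopy test.

\begin{lemma}
\label{lem:unique}
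Let $L\subseteq M$ be nonempty finite complexes such that $H^i(M;\pi)=0$ for all $i\geq m-1$ and all abelian groups $\pi$, and such that the quotient map $M\to M/L$ is null-homotopic. Then two maps $F,F':M\to S^d$ that are homotopic on $L^{(m-2)}$ are homotopic.
\end{lemma}

\begin{proof}
Let $q:S^d\to P$ be the Postnikov section that preserves $\pi_i$ for $i\leq m-2$ and has $\pi_iP=0$ for $i\geq m-1$. By Freudenthal's theorem, $S^d\to\Omega S^{d+1}$ is an isomorphism on $\pi_i$ for $i\leq 2d-2=m-2$. So $P$ is homotopy equivalent to the loop space of a Postnikov section of $S^{d+1}$. It is simply connected, and
\[ [M/L,P]\to[M,P]\to[L,P] \]
is an exact sequence of groups. The first map is trivial by assumption, so the second is injective.

By (O2), the maps $qF$ and $qF'$ are homotopic on $L$, and therefore on $M$. Since $q$ is $(m-1)$-connected, it induces a bijection on homotopy classes of maps from complexes of dimension at most $m-2$. So $F$ and $F'$ are homotopic on $M^{(m-2)}$. By (O2) and the assumption on the cohomology of $M$, they are homotopic.
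\end{proof}

\begin{lemma}
\label{lem:piece}
For pairs $(M,L)$ as in Lemma~\ref{lem:unique} with $\dim M\leq m$ and $\dim L\leq m-1$, it is decidable whether a PL map $f:L\to S^d$ extends to $M$.
\end{lemma}

\begin{proof}
Use Theorem~\ref{thm:known}(ii) to decide whether $f$ extends to $M^{(m-1)}$. If not, answer no. Otherwise, (O1) with $A=\emptyset$ and $j=m$ shows that some map $M\to S^d$ agrees with $f$ on $L^{(m-2)}$. Enumerate the simplicial maps from iterated barycentric subdivisions of $M$ to $S^d$ until Theorem~\ref{thm:known}(iii) finds one, say $F$, that is homotopic to $f$ on $L^{(m-2)}$. By simplicial approximation the search succeeds.

Now decide whether $F|_L$ is homotopic to $f$. If it is, then $f$ extends by (HE). Conversely, an extension of $f$ is homotopic to $F$ by Lemma~\ref{lem:unique}, so that $F|_L$ is homotopic to $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unstable}]
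Triangulate the sphere $\Sigma=\R^m\cup\{\infty\}$ with $X$ and $A$ as subcomplexes, by triangulating a large box and adding a cone over its boundary. Add the $1$-skeleton of $\Sigma$ to both $A$ and $X$, and extend $f$ over it in any way. As $S^d$ is simply connected, such extensions exist and are all homotopic, so by (HE) the answer does not change. Now $A$ is nonempty and connected.

For a component $U$ of $\Sigma\setminus A$, let $X_U$ be the subcomplex $A\cup(X\cap U)$. These subcomplexes cover $X$ and meet only in $A$. So $f$ extends to $X$ iff it extends to every $X_U$. We distinguish two cases.

\emph{Case 1: $U\not\subseteq X$.} The set $\Sigma\setminus X_U$ meets every component of $\Sigma\setminus A$. By duality~\cite[Section~6.2]{Spanier},
\[ H^m(X_U,A;\pi)\cong H_0(\Sigma\setminus A,\Sigma\setminus X_U;\pi)=0 \]
for every $\pi$. By (O1), $f$ extends to $X_U$ iff $f|_{A^{(m-1)}}$ extends to $X_U^{(m-1)}$. Theorem~\ref{thm:known}(ii) decides this.

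\emph{Case 2: $U\subseteq X$.} On the barycentric subdivision of $\Sigma$, let $\lambda$ be the PL function that is $0$ at the vertices in $A$ and $1$ at all others. Then $\lambda^{-1}(0)=A$. Put
\[ M:=\{x\in X_U\mid\lambda(x)\geq\tfrac12\},\qquad N:=\{x\in X_U\mid\lambda(x)\leq\tfrac12\},\qquad L:=M\cap N. \]
Each point with $0<\lambda<1$ lies on a unique segment, within a simplex, from $A$ to $\lambda^{-1}(1)$. Sliding along these segments gives deformation retractions of $U$ onto $M$ and $r:N\to A$, and $r|_L$ is PL. By (HE), $f$ extends to $X_U$ iff $f\circ r$ does, that is, iff $f\circ r|_L$ extends to $M$.

It remains to check the hypotheses of Lemma~\ref{lem:piece}. Clearly $\dim L\leq m-1$. The set $M\setminus L$ is open in $\Sigma$, and $M$ is a nonempty proper closed subset of the connected space $\Sigma$, so $L\neq\emptyset$. For $i\geq m-1$, the group $H^i(M;\pi)\cong H^i(U;\pi)$ is a direct summand of
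\[ H^i(\Sigma\setminus A;\pi)\cong\tilde H_{m-i-1}(A;\pi), \]
which vanishes because $A$ is nonempty and connected. Finally, collapsing the complement of $M\setminus L$ in $\Sigma$ gives a map $\Sigma\to M/L$. So the quotient map $M\to M/L$ factors through the inclusion $M\subsetneq\Sigma$, which is null-homotopic.
\end{proof}

\section{Proof of Definiteness}
\label{sec:definiteness}

\subsection{Termination}

Each test in Step~3 terminates by Lemma~\ref{lem:test}. Once $\eps>\|f'\|$, the set $A$ is empty and the test succeeds. So, by induction, $\Margin$ always terminates.

If the main loop returns $\True$, then $\rho(S^+)>0$ and $S$ is robustly true. Likewise, if it returns $\False$, then $S$ is robustly false. Conversely, if $S$ is robust, then one of the two margins is positive, and the loop stops at the latest when $2r$ is smaller than that margin. This proves Theorem~\ref{thm:main}.

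\subsection{Perturbation by Terms}

We still have to compare our notion of robustness with that of~\cite{FRZ}. We need a simple observation, which will be used again in Section~\ref{sec:limits}.

\begin{lemma}
\label{lem:closed}
A false sentence in normal form that uses only $=$ and $\geq$ is robustly false.
\end{lemma}

\begin{proof}
For a formula $\varphi$ of this kind, the set of pairs $(p,h)$ with $(\varphi+h)(p)$ true is closed. This is clear for atoms, and closedness is preserved by finite unions, by intersections, and by projection along a compact interval.
\end{proof}

\begin{lemma}
\label{lem:terms}
Suppose that the atoms $t=0$ of a sentence $S$ all occur under an even number of negations, or all under an odd number, or that the symbol set contains the absolute value. If $S$ is not robust, then its truth value is changed by arbitrarily small perturbations in which all functions are terms.
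\end{lemma}

\begin{proof}
Let $\varphi$ be the one of $S^+,S^-$ that is true, so that $\rho(\varphi)=0$. Let $\eps>0$ be rational. We construct a false perturbation of $\varphi$ by terms, of size at most $3\eps$. We repeatedly use that a false sentence in normal form stays false when its equations and inequalities are replaced by stronger conditions.

Suppose first that $\varphi$ has no equations. Then all its subformulas $\psi$ are guards. By induction with Lemmas~\ref{lem:rules} and~\ref{lem:guard}, $\rho_\psi(p)>0$ iff $\psi(p)$ is true with every $\geq$ read as $>$. So $\varphi$ is false under this reading, and it becomes false when each $t\geq 0$ is replaced by $t-\eps\geq 0$.

Otherwise, by assumption, $\varphi$ does not contain $\neq$ or the absolute value is available. Take a false perturbation of size less than $\eps$, with $\tilde t$ in place of each term $t$. Strengthen each $\tilde t>0$ to $\tilde t-\eps\geq 0$ and each $\tilde t\neq 0$ to $|t|-\eps\geq 0$. By Lemma~\ref{lem:closed} and the Weierstrass theorem, all functions other than those of the form $|t|-\eps$ can now be replaced by rational polynomials within distance $\eps$, keeping the sentence false. Finally, restore the original predicates. Where $>$ was used, strengthen $\geq$ to $>$. Where $\neq$ was used, strengthen $|t|-\eps\geq 0$ to
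\[ t-\tfrac12\bigl(|t+\eps|-|t-\eps|\bigr)\neq 0, \]
which is equivalent to $|t|>\eps$ and whose left-hand side is within $\eps$ of $t$.
\end{proof}

\section{Limitations on Generalization}
\label{sec:limits}

We now prove Theorems~\ref{thm:wild} and~\ref{thm:boolean}. As in~\cite{Hard}, the source of undecidability is Hilbert's tenth problem. The new task is to realize the reduction inside a Euclidean space of the smallest possible dimension.

\subsection{Diophantine Systems}

A \emph{split system} has integer unknowns $u_j,u'_j,v_j,v'_j$ for $j=1,\dots,s$. It consists of the equations
\begin{equation}\label{eq:det}
u_jv'_j=u'_jv_j\qquad(j=1,\dots,s)
\end{equation}
and finitely many inhomogeneous linear equations with integer coefficients, each of which involves only the unknowns $u_j,u_j'$ or only the unknowns $v_j,v_j'$.

\begin{lemma}
\label{lem:split}
Solvability of split systems is undecidable.
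\end{lemma}

\begin{proof}
By Matiyasevich's theorem~\cite{Matiyasevich}, integer solvability is undecidable for systems of linear equations and equations $z=xy$. Represent each unknown of such a system by a variable $u_j$ with its own index $j$. Equation~\eqref{eq:det} does not constrain it, as the other three variables with that index can be $0$. For each equation $z=xy$ take two new indices $i,j$ and impose
\[ u_i=1,\quad u'_i=y,\quad u_j=x,\quad u'_j=z,\qquad v_i=1,\quad v_j=1,\quad v'_j=v'_i. \]
Then~\eqref{eq:det} says $v'_i=y$ for the index $i$, and $xy=z$ for the index $j$.
\end{proof}

Let $\Phi(f,g)$ be the quantifier-free part of the sentences in Theorem~\ref{thm:wild} or Theorem~\ref{thm:boolean}. The next lemma shows that it suffices to encode solvability by the vanishing of a margin.

\begin{lemma}
\label{lem:diagonal}
Suppose that from the $e$-th split system one can compute (a program for) a computable map $h_e=(f,g)$ on $[0,1]^m$ such that $\exists x\in[0,1]^m\;.\;\Phi(h_e)$ has margin $0$ iff the system is solvable. Then the conclusion of Theorem~\ref{thm:wild} holds for sentences of the form $\exists x\in[0,1]^m\;.\;\Phi$.
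\end{lemma}

\begin{proof}
Multiplying by a positive constant affects neither truth nor robustness, so assume $\|h_e\|\leq 1$. Search for a solution of the $e$-th system. If there is none, put $h_e^*:=h_e$. If one is found at step $t$, let $h^*_e$ be the first rational polynomial map that a second search certifies to satisfy $\|h_e^*-h_e\|<2^{-t}$ and to make $\exists x\;.\;\Phi(h_e^*)$ false. Such a map exists by Lemma~\ref{lem:closed} and the Weierstrass theorem. The first condition is semi-decidable and the second is decidable~\cite{Tarski}.

The maps $h^*_e$ are computable uniformly in $e$. Indeed, if $t$ steps of the first search find a solution, we can compute $h_e^*$ itself, and otherwise $h_e$ is within $2^{-t}$ of it. For $e=0,1,\dots$ let $\theta_e:[0,1]\to[0,1]$ be the hat function that is $1$ at $2^{-e}$ and vanishes outside $(2^{-e-1},2^{-e+1})$. Since $\|h_e^*\|\leq 2$, the map
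\[ H(y,x):=\sum_{e\geq 0}2^{-e}\,\theta_e(y)\,h^*_e(x) \]
is computable on $[0,1]^{1+m}$. Take its components as the new function symbols, and let $S_e$ be $\exists x\in[0,1]^m\;.\;\Phi(H(2^{-e},x))$. We have $H(2^{-e},\cdot)=2^{-e}h_e^*$. If the $e$-th system is unsolvable, $S_e$ is robustly true. If it is solvable, $S_e$ is false, and robustly so by Lemma~\ref{lem:closed}. Lemma~\ref{lem:split} finishes the proof.
\end{proof}

\subsection{From Polyhedra to Functions}

Both constructions start from a chain of hypersurfaces in $\R^m$, where $m=2d+1$. For $b\in\{1,2\}$, remove from $[0,2b+1]\times[0,3]^d$ the open cubes $(2i-1,2i)\times(1,2)^d$, $1\leq i\leq b$, and multiply by $[0,1]^d$. The boundary $W$ of this solid is the connected sum of $b$ copies of $S^d\times S^d$. Given a split system, place translates $W_1,\dots,W_s$ of $W$ along the first axis with gaps of length $1$, and join consecutive ones by unit segments on that axis. Call the resulting cubical complex $Z$, and its open $\frac14$-neighborhood $X$. The inclusion $Z\subseteq X$ is a homotopy equivalence, and $Z\simeq W_1\vee\dots\vee W_s$. Rescale and translate so that $X\subseteq(0,1)^m$.

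We will choose a compact rational polyhedron $A\subseteq X$, a rational PL map $f_0:A\to\R^n$, and open polyhedral sets $X_\nu\subseteq X$, one for each inequality of $\Phi$. All conditions imposed on these data will be decidable or have finite certificates, so the data can be found by exhaustive search. They define computable functions
\begin{equation}\label{eq:functions}
f:=\alpha f_0\ \text{ on }A,\quad f:=0\ \text{ elsewhere},\qquad g_\nu:=\dist(\cdot,\R^m\setminus X_\nu),
\end{equation}
where $\alpha:=\dist(\cdot,\R^m\setminus A)$. Let $S$ be the sentence $\exists x\in[0,1]^m\;.\;\Phi(f,g)$. Given sets $C_\nu\subseteq X$, say that a map $F:X\to\R^n$ \emph{refutes $\Phi$ on $(C_\nu)$} if $\Phi$ fails at every $x\in X$ when $f$ is replaced by $F$ and $g_\nu\geq 0$ is read as $x\in C_\nu$.

\begin{lemma}
\label{lem:encode}
\begin{enumerate}[(i)]
\item If some extension $F$ of $f_0$ refutes $\Phi$ on $(X_\nu)$, then $\rho(S)=0$.
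\item If $\rho(S)=0$ and $C_\nu\subseteq X_\nu$ are compact, then there are maps arbitrarily close to $f$ that refute $\Phi$ on $(C_\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\delta>0$, the set $K:=\{x\mid\max_\nu g_\nu(x)\geq\delta\}$ is a compact subset of $X$. Extend $F|_K$ to a map $\hat F$ on the cube, and perturb $f$ to $f+\tau\hat F$ and $g_\nu$ to $g_\nu-\delta$, where $\tau>0$. Outside $K$ all inequalities fail, and so does $\Phi$. On $K$ we have $f+\tau\hat F=(\alpha+\tau)F$, and $g_\nu-\delta\geq 0$ implies $x\in X_\nu$. So the perturbed sentence is false. Its size is arbitrarily small for suitable $\delta$ and $\tau$.

(ii) The function $g_\nu$ has a positive lower bound on $C_\nu$. So in a sufficiently small false perturbation the $\nu$-th inequality holds on $C_\nu$, and the perturbed $f$ refutes $\Phi$ on $(C_\nu)$.
\end{proof}

\subsection{Wild Types}

\begin{proof}[Proof of Theorem~\ref{thm:wild}]
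Here $d=n-1$ is even and at least $2$. Adding dummy variables and inequalities $1\geq 0$ does not affect whether the margin is zero, so let $m=2d+1$ and $k=1$.

Take $b=2$ and $X_1=X$. Each $W_j$ is, up to homotopy, a wedge of four $d$-spheres $a_j,a'_j,b_j,b'_j$ with a $2d$-cell attached along $[a_j,b'_j]-[a'_j,b_j]$, where the brackets are Whitehead products and the spheres are suitably oriented. A map from these spheres to $S^d$ with degrees $u_j,u'_j,v_j,v'_j$ sends the attaching class to $(u_jv'_j-u'_jv_j)[\iota,\iota]$, where $\iota$ is the class of the identity. For even $d$, the element $[\iota,\iota]$ has Hopf invariant $\pm2$, and hence infinite order~\cite[Section~4.B]{Hatcher}. So a homomorphism $H_d(Z)\to\Z$ is induced by a map $Z\to S^d$ iff its values on the basis satisfy~\eqref{eq:det}.

The $i$-th linear equation says that this homomorphism takes a value $c_i$ on a certain class $z_i\in H_d(X)\cong H_d(Z)$. By the Hurewicz theorem, $z_i$ is represented by a map $S^d\to X$. Since $X$ is open in $\R^{2d+1}$, general position~\cite{RS} makes these maps rational PL embeddings with pairwise disjoint images $\Sigma_i$. Let $A$ be the union of pairwise disjoint regular neighborhoods of the $\Sigma_i$ in $X$. Let $f_0:A\to\R^n\setminus\{0\}$ have degree $c_i$ on $\Sigma_i$.

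Suppose that the split system has a solution. It is induced by a map $F:X\to\R^n\setminus\{0\}$, which has degree $c_i$ on $\Sigma_i$. So $F|_A$ is homotopic to $f_0$, and by (HE) we may assume that $F$ extends $f_0$. Lemma~\ref{lem:encode}(i) gives $\rho(S)=0$.

Conversely, let $\rho(S)=0$. Choose a compact polyhedron $C_1\subseteq X$ containing $Z$ and all $\Sigma_i$, in which each $\Sigma_i$ is homologous to a cycle in $Z$ representing $z_i$. On $\Sigma_i$, the map $f$ is a positive multiple of $f_0$. By Lemma~\ref{lem:encode}(ii), there is a map without zeros on $C_1$ that is so close to $f$ that it has degree $c_i$ on each $\Sigma_i$. Its degrees on the basis of $H_d(Z)$ solve the split system. Now apply Lemma~\ref{lem:diagonal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
Let the type be tame. The matrix together with the last $m$ quantifiers is admissible. If there is a further quantifier, it is universal and produces an admissible guard, which remains one under all other quantifiers. So the sentence lies in $\mathcal C$.

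If the type is wild, put the first $l-m$ quantifiers, with dummy variables, in front of the sentences of Theorem~\ref{thm:wild}. By Lemmas~\ref{lem:rules}(iv) and~\ref{lem:guard}, this changes neither the margin of a sentence nor that of its negation. A quasi-decision procedure would therefore decide the truth of all $S_e$.
\end{proof}

\subsection{Nested Disjunctions}

\begin{proof}[Proof of Theorem~\ref{thm:boolean}]
Take $d=b=1$, so that the $W_j$ are tori in $\R^3$. Let $u,v\in H^1(X)\cong H^1(Z)$ be the classes with values $u_j,u'_j$ and $v_j,v'_j$ on the two generating circles of $W_j$. Then~\eqref{eq:det} says that $u\smile v$ vanishes on each $W_j$. The linear equations have the form $u(z_i)=c_i$ for $i\in I_1$ and $v(z_i)=c_i$ for $i\in I_2$, with $z_i\in H_1(X)$ and disjoint index sets $I_1,I_2$.

For $\nu=1,2$, put $\pi_\nu(y):=(y_\nu,y_3)$ for $y\in\R^3$, and let
\[ Y:=\{y\in\R^3\mid\pi_1(y)\neq 0,\ \pi_2(y)\neq 0\}. \]
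This is the complement of two coordinate axes. It is homotopy equivalent to a sphere with four punctures, so $H^2(Y)=0$. Let $w_\nu\in H^1(Y)$ be the winding number of $\pi_\nu$. Small loops around the two axes show that $(w_1,w_2)$ takes every value in $\Z^2$ on loops in $Y$.

Fix a closed arc $J\subsetneq S^1$. By general position, there are pairwise disjoint PL solid tori $T_i\cong S^1\times[-2,2]^2$ in $X$ such that the core $\Gamma_i$ of $T_i$ represents $z_i$ and the ball $D_i\subseteq T_i$ corresponding to $J\times[-2,2]^2$ misses $Z$. Let $A$ be the union of the thinner solid tori $S^1\times[-1,1]^2\subseteq T_i$. For $i\in I_\nu$, choose a PL loop $\ell_i$ in $\R^3$ that equals $(0,0,1)$ outside the interior of $J$, such that $\pi_\nu\ell_i$ avoids zero and has winding number $c_i$. Put $f_0(\theta,\xi):=\ell_i(\theta)$ on $A\cap T_i$, and
\[ X_1:=X\setminus\bigcup_{i\in I_2}D_i,\qquad X_2:=X\setminus\bigcup_{i\in I_1}D_i. \]
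Then $X_\nu$ contains $Z$ and the cores $\Gamma_i$ with $i\in I_\nu$. Removing balls from a $3$-manifold does not change $H_1$, so $H_1(X_\nu)\cong H_1(X)$. Note that a map $F$ refutes $\Phi$ on $(C_1,C_2)$ iff $\pi_\nu F$ has no zero on $C_\nu$ for $\nu=1,2$.

Suppose that $\rho(S)=0$. Choose compact polyhedra $C_\nu\subseteq X_\nu$ that contain $Z$ and, for each $i\in I_\nu$, a homology from $\Gamma_i$ to a cycle in $Z$. Let $F$ be given by Lemma~\ref{lem:encode}(ii), so close to $f$ that $\pi_\nu F$ has winding number $c_i$ on $\Gamma_i$ for $i\in I_\nu$. Then $F$ maps $Z$ into $Y$. The classes $u:=F^*w_1$ and $v:=F^*w_2$ on $Z$ satisfy the linear equations. They also satisfy~\eqref{eq:det}, because $w_1\smile w_2=0$.

Conversely, let $u,v$ be a solution. By~\eqref{eq:det}, the homomorphism $(u,v):H_1(W_j)\to\Z^2$ has rank at most one, so it factors through $\Z$. It is therefore induced by a map $W_j\to S^1\to Y$. As $Y$ is path connected, these maps combine to a map $F:X\to Y$ with $F^*w_1=u$ and $F^*w_2=v$. By (HE) we may assume that $F(\theta,\xi)=\ell'_i(\theta)$ on $T_i$, where the loop $\ell'_i$ equals $(0,0,1)$ outside the interior of $J$.

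For $i\in I_\nu$, the loops $\pi_\nu\ell'_i$ and $\pi_\nu\ell_i$ have the same winding number. So there is a homotopy in $\R^3$ from $\ell'_i$ to $\ell_i$, constant outside the interior of $J$, along which $\pi_\nu$ avoids zero. Redefine $F$ on $T_i$ by running this homotopy as $|\xi|$ decreases from $2$ to $1$, and by $\ell_i$ for $|\xi|\leq 1$. This changes $F$ only inside $D_i$, and $\pi_\nu F$ stays nonzero there. The new map extends $f_0$ and refutes $\Phi$ on $(X_1,X_2)$, so $\rho(S)=0$ by Lemma~\ref{lem:encode}(i). Again Lemma~\ref{lem:diagonal} completes the proof.
\end{proof}

\section{Related Work}
\label{sec:related}

The framework of this paper is that of~\cite{FRZ}, where the rules for universal quantifiers and connectives also appear in qualitative form. For formulas with inequalities only, evaluating robustness by minima and maxima under arbitrary quantifiers goes back to Ratschan~\cite{Ratschan}, and similar evaluations underlie the $\delta$-decision procedures of Gao, Avigad and Clarke~\cite{Gao}. These approaches do not certify that a system of equations has an exact solution. The robust logic of Abou El Wafa and Platzer~\cite{AP} likewise admits only strict inequalities in positive positions. Lemma~\ref{lem:guard} is what allows us to combine such evaluations with equations.

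The closest work is that of Franek and Kr\v{c}\'al~\cite{FK}. The reduction of a single system to an extension problem is theirs, as are the approximation by PL functions and the use of an inequality to cut a complicated domain out of a box. For single systems, the types that are new here are those with odd $n\geq 3$ and either $m=2n-2$, or $k=0$ and $m>2n-2$. The second family needs only the short argument in Lemma~\ref{lem:test}, given the algorithm of Filakovsk\'y and Vok\v{r}\'{\i}nek~\cite{FV}. Three equations without inequalities on a $4$-cube were treated by Franek, Kr\v{c}\'al and Wagner~\cite{FKW}. Lipparini and Ratschan~\cite{LR} handle underdetermined systems by instantiating variables, which gives termination under a condition stronger than robustness.

The algorithms in Theorem~\ref{thm:known} come from computational homotopy theory~\cite{Poly,Vokrinek,FV}. Manin~\cite{Manin} extended the decidability of the extension problem to all simply connected targets that are rationally H-spaces in the relevant range. An even sphere $S^d$ does not meet this condition for general $2d$-dimensional domains, and Theorem~\ref{thm:unstable} uses the embedding of the domain instead. The encoding of quadratic equations by Whitehead products is due to \v{C}adek, Kr\v{c}\'al, Matou\v{s}ek, Vok\v{r}\'{\i}nek and Wagner~\cite{Hard}. Our version places it in $\R^{2d+1}$, which is optimal by Theorem~\ref{thm:unstable}.

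Hiding a semi-decidable problem in a single computable function, as in Lemma~\ref{lem:diagonal}, is a standard device of computable analysis; see, for example,~\cite[Section~8]{Gao}. In that field, algorithms that halt on all robust instances are also studied under the name of maximal partial decidability~\cite{Neumann}.

\section{Conclusion}
\label{sec:conclusion}

For bounded systems of equations and inequalities over computable functions, quantifier alternation is no obstacle to quasi-decidability. Only the innermost existential block matters, and it causes undecidability exactly when there is an inequality, the number $n$ of equations is odd and at least three, and there are at least $2n-1$ variables.

We have not classified all Boolean structures. In particular, Theorem~\ref{thm:boolean} leaves open whether arbitrary Boolean combinations are quasi-decidable in two variables. Our negative results use specially constructed function symbols, so they say nothing about particular sets such as $\{\exp,\sin\}$. Finally, our procedure contains unbounded searches, and we have no bound on its running time.

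\begin{thebibliography}{99}

\bibitem{AP} N.~Abou El Wafa and A.~Platzer. Complete robust hybrid systems reachability. arXiv:2602.22853, 2026.

\bibitem{Hard} M.~\v{C}adek, M.~Kr\v{c}\'al, J.~Matou\v{s}ek, L.~Vok\v{r}\'{\i}nek, and U.~Wagner. Extendability of continuous maps is undecidable. \emph{Discrete Comput. Geom.}, 51:24--66, 2014.

\bibitem{Poly} M.~\v{C}adek, M.~Kr\v{c}\'al, J.~Matou\v{s}ek, L.~Vok\v{r}\'{\i}nek, and U.~Wagner. Polynomial-time computation of homotopy groups and Postnikov systems in fixed dimension. \emph{SIAM J. Comput.}, 43:1728--1780, 2014.

\bibitem{FV} M.~Filakovsk\'y and L.~Vok\v{r}\'{\i}nek. Are two given maps homotopic? An algorithmic viewpoint. \emph{Found. Comput. Math.}, 20:311--330, 2020. Cited as in arXiv:1312.2337.

\bibitem{FK} P.~Franek and M.~Kr\v{c}\'al. Robust satisfiability of systems of equations. \emph{J. ACM}, 62(4), 2015. Cited as in arXiv:1402.0858.

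\bibitem{FKW} P.~Franek, M.~Kr\v{c}\'al, and H.~Wagner. Solving equations and optimization problems with uncertainty. arXiv:1607.06344, 2016.

\bibitem{FRZ} P.~Franek, S.~Ratschan, and P.~Zgliczynski. Quasi-decidability of a fragment of the first-order theory of real numbers. \emph{J. Automated Reasoning}, 57:157--185, 2016. Cited as in arXiv:1309.6280.

\bibitem{Gao} S.~Gao, J.~Avigad, and E.~M. Clarke. Delta-decidability over the reals. In \emph{Proc. LICS}, 2012. Cited as in arXiv:1204.6671.

\bibitem{Hatcher} A.~Hatcher. \emph{Algebraic Topology}. Cambridge University Press, 2002.

\bibitem{LR} E.~Lipparini and S.~Ratschan. Satisfiability of non-linear transcendental arithmetic as a certificate search problem. arXiv:2303.16582, 2023.

\bibitem{Manin} F.~Manin. Rational homotopy type and computability. arXiv:2007.10632, 2020.

\bibitem{Matiyasevich} Yu.~V. Matiyasevich. \emph{Hilbert's Tenth Problem}. MIT Press, 1993.

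\bibitem{Neumann} E.~Neumann. Decision problems for linear recurrences involving arbitrary real numbers. arXiv:2008.00583, 2020.

\bibitem{Ratschan} S.~Ratschan. Quantified constraints under perturbation. \emph{J. Symbolic Comput.}, 33:493--505, 2002.

\bibitem{RS} C.~P. Rourke and B.~J. Sanderson. \emph{Introduction to Piecewise-Linear Topology}. Springer, 1972.

\bibitem{Spanier} E.~H. Spanier. \emph{Algebraic Topology}. McGraw-Hill, 1966.

\bibitem{Tarski} A.~Tarski. \emph{A Decision Method for Elementary Algebra and Geometry}. University of California Press, 1951.

\bibitem{Vokrinek} L.~Vok\v{r}\'{\i}nek. Decidability of the extension problem for maps into odd-dimensional spheres. \emph{Discrete Comput. Geom.}, 57:1--11, 2017. Cited as in arXiv:1401.3758.

\bibitem{Wang} P.~S. Wang. The undecidability of the existence of zeros of real elementary functions. \emph{J. ACM}, 21:586--589, 1974.

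\end{thebibliography}

\end{document}
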